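\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Elliptic systems with small Carleson coefficients]{The $L^p$ Dirichlet and Regularity problems for elliptic systems with small Carleson coefficients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dindo\v{s} solved the $L^p$ Dirichlet problem, for $2-\varepsilon<p<\frac{2(n-1)}{n-2}+\varepsilon$, for strongly elliptic systems whose coefficients satisfy a structural condition and a small Carleson condition of oscillation type, above a graph with small Lipschitz constant. Under a Carleson condition on the gradient he reached $p<\frac{2(n-1)}{n-3}+\varepsilon$ and solved the Regularity problem for $p$ near $2$.

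We derive these results from a single estimate, obtained by freezing the coefficients and applying the Littlewood--Paley inequality to the conormal derivative. The proof uses no good-$\lambda$ inequality, perturbation theory or extrapolation theorem. It needs only the oscillation condition and Legendre--Hadamard ellipticity, with no structural condition, and solves the Dirichlet problem for $p_0<p\le\infty$, where $p_0>1$ is prescribed. In particular, the restriction $\nu<0.396$ on the Poisson ratio in the Lam\'e system can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the solvability theorems of Dindo\v{s} \cite{D} for second order elliptic systems with coefficients subject to a Carleson condition. Our purpose is to give them a simpler proof.

Let $n\ge2$ and $\Omega=\{(x_0,x)\in\R\times\R^{n-1}:\,x_0>\phi(x)\}$, where $\phi$ has Lipschitz constant $L$. Write $\delta(X)$ for the distance from $X$ to $\partial\Omega$. On functions $u:\Omega\to\R^N$ we study the operator with real coefficients
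\begin{equation}\label{op}
\cL u=\di(A\nabla u)+B\nabla u
=\big[\partial_i(A_{ij}^{\alpha\beta}\partial_ju_\beta)+B_i^{\alpha\beta}\partial_iu_\beta\big]_\alpha ,
\end{equation}
with summation over $0\le i,j\le n-1$ and $1\le\beta\le N$. We assume that $|A|\le\Lambda$ and that the \textbf{Legendre--Hadamard} condition holds:
\begin{equation}\label{LH}
A_{ij}^{\alpha\beta}\xi_i\xi_jc_\alpha c_\beta\ge\lambda|\xi|^2|c|^2
\qquad\text{for all }\xi\in\R^n,\ c\in\R^N .
\end{equation}
This is weaker than strong ellipticity, the \textbf{Legendre} condition, which asks that $AZ\cdot Z\ge\lambda|Z|^2$ for all $Z\in\R^{nN}$. The regularity of the coefficients is measured by the Carleson norm of
\begin{equation}\label{mu}
d\mu(X)=\Big[\Big(\osc_{B_{\delta(X)/2}(X)}A\Big)^2\delta(X)^{-1}
+\Big(\sup_{B_{\delta(X)/2}(X)}|B|\Big)^2\delta(X)\Big]\,dX .
\end{equation}
Replacing $\osc A$ by $\delta\sup|\nabla A|$ gives the more restrictive \emph{gradient condition}.

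For one real equation such conditions go back to Dahlberg and to Kenig and Pipher \cite{KP}. The case of small norm was settled in \cite{DPP,DPR}, and Feneuil \cite{F} gave a short treatment of the Regularity problem. The scalar theory has the maximum principle and elliptic measure at its disposal, while systems have neither. Systems with constant coefficients on Lipschitz domains were treated in \cite{DKV,DK,S}. Dindo\v{s}, Hwang and Mitrea \cite{DHM} solved the Dirichlet problem for strongly elliptic systems satisfying the gradient condition and
\begin{equation}\label{struct}
A_{0j}^{\alpha\beta}=\delta_{\alpha\beta}\delta_{0j}.
\end{equation}
The paper \cite{D} passes to \eqref{mu}, adds the Regularity problem, and uses it to enlarge the range of $p$. A further enlargement under $p$-ellipticity is in \cite{DLP}. In \cite{DHM,D} the square function is estimated by integration by parts, using \eqref{struct}. The maximal function is then controlled through stopping-time graphs and good-$\lambda$ inequalities, and exponents $p\ne2$ are reached by real-variable extrapolation.

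We shall prove the following two theorems. Solvability is defined in Section~\ref{S3}.

\begin{theorem}\label{T1}
Let $\Omega$ and $\cL$ be as above and let $1<p_0<2$. There is $K=K(\lambda,\Lambda,n,N,p_0)>0$ such that, if
\begin{equation}\label{small}
\max\{L,\|\mu\|_{\mathcal C}\}\le K,
\end{equation}
then the $L^p$ Dirichlet problem is solvable for all $p_0<p\le\infty$. That is, every energy solution $u$ with datum $f$ satisfies
\begin{equation}\label{Dp}
\|\tilde N_au\|_{L^p(\partial\Omega)}\le C\|f\|_{L^p(\partial\Omega)} .
\end{equation}
Here $C$ depends on $\lambda,\Lambda,n,N,a,p_0$ and a lower bound for $p-p_0$.
\end{theorem}

\begin{theorem}\label{T2}
Assume in addition that $B=0$, and let $2<p_1<\infty$. There are $\varepsilon=\varepsilon(\lambda,\Lambda,n,N)>0$ and $K=K(\lambda,\Lambda,n,N,p_1)>0$ such that, if \eqref{small} holds, then the $L^p$ Regularity problem is solvable for all $2-\varepsilon<p<p_1$. That is, every energy solution $u$ with datum $f$ satisfies
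\begin{equation}\label{Rp}
\|\tilde N_a(\nabla u)\|_{L^p(\partial\Omega)}\le C\|\nabla_Tf\|_{L^p(\partial\Omega)},
\qquad C=C(\lambda,\Lambda,n,N,a,p_1).
\end{equation}
\end{theorem}

\begin{remark}
With $p_0=5/4$, say, Theorem~\ref{T1} contains both Dirichlet theorems of Dindo\v{s} \cite[Theorems 1.1 and 1.2]{D}.

His Regularity theorem \cite[Theorem 1.3]{D} concerns an operator $\di(\tilde A\nabla\cdot)$ that can be rewritten in the form \eqref{op}, \eqref{struct}. Its statement lists conditions on the rewritten coefficients only. Its proof applies \cite[Proposition 5.9]{D} to $\tilde A$, and so also uses \eqref{LH} and the small gradient condition for $\tilde A$. We read the theorem with these hypotheses; Remark~\ref{R:ex} shows that some hypothesis on $\tilde A$ is necessary. It is then a special case of Theorem~\ref{T2}, and no rewriting is needed.
\end{remark}

\noindent\textbf{Example.} The Lam\'e operator with variable moduli $\boldsymbol\lambda,\boldsymbol\mu$ is
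\begin{equation}\label{lame}
\cL u=\di\big(\boldsymbol\lambda(\di u)I+\boldsymbol\mu(\nabla u+(\nabla u)^T)\big).
\end{equation}
In \cite{DHM,D}, keeping strong ellipticity while arranging \eqref{struct} leads to the bound $\nu<0.396$ on the Poisson ratio. We can allow any ratio in a compact subset of $(-1,\frac12)$.

\begin{corollary}\label{C}
Let $\boldsymbol\lambda,\boldsymbol\mu\in L^\infty(\Omega)$ and $\min\{\boldsymbol\mu,\boldsymbol\lambda+2\boldsymbol\mu\}\ge\mu_0>0$. Given $p_0$ and $p_1$, the conclusions of Theorems~\ref{T1} and~\ref{T2} hold for \eqref{lame} if $L$ and the Carleson norm of $[(\osc\boldsymbol\lambda)^2+(\osc\boldsymbol\mu)^2]\,\delta^{-1}dX$ are small enough. The oscillations are taken as in \eqref{mu}.
\end{corollary}

Here is the idea. Let $v$ solve an inhomogeneous system in a half-space and vanish on the boundary. At each point and scale, compare $v$ with the closest linear function of the height. Freezing the coefficients shows that the square sum of the errors over all scales is small, in $L^q$, relative to the maximal function of $\nabla v$. These errors dominate the Littlewood--Paley pieces of the conormal derivative. The conormal derivative in turn determines the slopes of the linear functions, and with them the maximal function. This closes the estimate. Theorem~\ref{T2} follows directly, and Theorem~\ref{T1} follows by duality.

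The closest earlier work in method concerns the Green function of one real equation. David, Li and Mayboroda \cite{DLM} estimated the same errors by comparison with constant coefficients. Bortz, Toro and Zhao \cite{BTZ} used them to bound the Littlewood--Paley pieces of elliptic measure; see also \cite{BES}. We borrow both ideas. Those papers rely on positivity and the theory of weights, which we replace by an absorption in $L^q$. The compactness form of Campanato's method is classical (cf.\ \cite{AL}). So are the duality between gradient estimates and the Dirichlet problem (cf.\ \cite{KS,MPT}) and the use of boundary decay to reach $p=\infty$ (cf.\ \cite{DK}).

Sections~\ref{S2} and~\ref{S3} contain the notation, the standard reductions and the textbook results that we use. The main estimate is proved in Sections~\ref{S4} and~\ref{S5}, and Theorem~\ref{T1} in Section~\ref{S6}. Theorem~\ref{T2} and Corollary~\ref{C} are proved in Sections~\ref{S7} and~\ref{S8}.

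\section{Definitions and classical results}\label{S2}

Points of $\R^n_+$ are written $(t,x)$ or $Y=(t,y)$. We write $M$ for the Hardy--Littlewood maximal operator on $\R^{n-1}$. Fix a radial $\eta\in C_c^\infty(\{|x|<1/2\})$ with $\eta\ge0$ and $\int\eta=1$, and let $\psi$ be its Laplacian. Put $\eta_r=r^{1-n}\eta(\cdot/r)$, and define $\psi_r$ likewise. Constants $C$ depend on $\lambda,\Lambda,n,N$, the aperture and, in a locally uniform way, the Lebesgue exponent.

\subsection{Maximal and square functions}
For $Q\in\partial\Omega$ and $a>0$ let
\[
\tilde N_au(Q)=\sup\Big\{\Big(\fint_{B_{\delta(X)/2}(X)}|u|^2\Big)^{1/2}:\ X\in\Omega,\ |X-Q|<(1+a)\delta(X)\Big\}.
\]
The vertical cones used in \cite{D} are contained in approach regions of this kind.

In the half-space let $\Delta(x,r)=\{y\in\R^{n-1}:|y-x|<r\}$ and $T(x,r)=(0,r)\times\Delta(x,r)$. Denote by $G_{x,r}$ the mean of a function $G$ over $T(x,r)$, and set
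\[
m[G](x,r)=\Big(\fint_{T(x,r)}|G|^2\Big)^{1/2},\qquad o[G](x,r)=m[G-G_{x,r}](x,r).
\]
For $s\ge0$ and a function $\gamma(x,r)\ge0$ we define
\[
\cN_sG(x)=\sup_{r\ge s}m[G](x,r),\qquad
\cS_s\gamma(x)=\Big(\int_s^\infty\gamma(x,r)^2\,\frac{dr}r\Big)^{1/2},
\]
and we omit $s$ when $s=0$. If $\gamma(x,r)\le C\gamma(x,r')$ whenever $r\le r'\le2r$, as is true of $m[G]$ and $o[G]$, then
\begin{equation}\label{sup}
\sup_{r\ge s}\gamma(x,r)\le C\cS_s\gamma(x).
\end{equation}
By Fubini's theorem,
\begin{equation}\label{fub}
\cS_sm[G](x)^2\le C\int_{\R^n_+}\frac{|G(Y)|^2\,dY}{(s+t+|x-y|)^n}.
\end{equation}
For $2\le q<\infty$, these two bounds and Minkowski's inequality in $L^{q/2}$ give
\begin{equation}\label{mink}
\|\cN_sG\|_q^2+\|\cS_so[G]\|_q^2\le C\int_{\R^n_+}\frac{|G|^2\,dY}{(s+t)^{\sigma}},
\qquad\sigma=n-\frac{2(n-1)}q\ge1 .
\end{equation}
We also use the Littlewood--Paley inequality \cite[Chapter I]{St2}: for $1<q<\infty$ and $g\in L^2(\R^{n-1})$,
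\begin{equation}\label{LP}
\|g\|_q\le C\Big\|\Big(\int_0^\infty|\psi_r*g|^2\,\frac{dr}r\Big)^{1/2}\Big\|_q .
\end{equation}

\subsection{The Carleson condition and the pullback to $\R^n_+$}
The Carleson norm $\|\mu\|_{\mathcal C}$ is the supremum of $\mu(\Omega\cap B_r(Q))/\mathcal H^{n-1}(\partial\Omega\cap B_r(Q))$ over $Q\in\partial\Omega$ and $r>0$. We claim that it suffices to treat $\Omega=\R^n_+$ and coefficients for which
\begin{equation}\label{H}
\begin{gathered}
A=A'+A'',\qquad t|\nabla A'|+|A''|+t|B|\le\omega\le\kappa,\\
\int_{T(x,r)}\omega^2\,\frac{dY}t\le\kappa^2r^{n-1}\quad\text{for all }x,r,
\end{gathered}
\end{equation}
with some function $\omega$ and a small constant $\kappa$.

To see this, assume \eqref{small} and let $\omega_0=\osc A+\delta\sup|B|$, with the balls of \eqref{mu}. The ball $B_{\delta(X)/8}(X)$ lies in $B_{\delta(Y)/2}(Y)$ for each of its points $Y$. Integration in $Y$ shows that $\osc A+\delta\sup|B|\le CK^{1/2}$ on this smaller ball, and a covering gives $\omega_0\le CK^{1/2}$. Take a Whitney partition of unity $\{\chi_k\}$ subordinate to balls $W_k=B_{\delta(X_k)/10}(X_k)$, and put $A^\sharp=\sum_k\chi_k\fint_{W_k}A$. Then $|A-A^\sharp|+\delta|\nabla A^\sharp|\le C\omega_0$.

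Next use the Dahlberg--Kenig--Ne\v{c}as--Stein map $\rho(t,x)=(t+\eta_t*\phi(x),x)$. Since $|D\rho-I|\le CL$, it is bi-Lipschitz from $\R^n_+$ onto $\Omega$ when $K$ is small. Each entry of $t\nabla^2\rho$ is a sum of terms $\varphi_t*\partial_j\phi$ with $\varphi\in C_c^\infty$ of mean zero. Hence $t|\nabla^2\rho|\le CL$, and $t|\nabla^2\rho|^2dY$ has Carleson norm at most $CL^2$ \cite[Chapter IV, \S4.3]{St2}. The function $u\circ\rho$ solves a system \eqref{op} with coefficients
\[
(\det D\rho)\,(D\rho)^{-1}(A\circ\rho)(D\rho)^{-T},\qquad
(\det D\rho)\,(B\circ\rho)(D\rho)^{-T},
\]
the products being taken in the indices $i,j$. Either form of ellipticity is preserved, with comparable constants. Define $A'$ by the first formula with $A^\sharp$ in place of $A$. Then \eqref{H} holds with $\omega=C(\omega_0\circ\rho+t|\nabla^2\rho|)$ and $\kappa=CK^{1/2}$. Finally, each ball in the definition of $\tilde N_a$ at $\rho(0,x)$ pulls back into
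\begin{equation}\label{whit}
T(x,r)\cap\{t>r/C\},\qquad\text{with $r$ comparable to its radius.}
\end{equation}

\emph{From now on we work in $\R^n_+$ under \eqref{LH} and \eqref{H}, with $\kappa$ small.} These hypotheses are invariant under dilations, horizontal translations and transposition of $A$. The Carleson bound in \eqref{H} enters only through Carleson's inequality \cite[Chapter II, \S2]{St2}:
\begin{equation}\label{carl}
\int_{\R^n_+}\Phi\,\omega^2\,\frac{dY}t\le C\kappa^2\int_{\R^{n-1}}\Psi
\qquad\text{if }\ 0\le\Phi(t,y)\le\inf_{\Delta(y,t)}\Psi .
\end{equation}

\subsection{Basic inequalities}
Hardy's inequalities state that
\begin{align}
\int_0^r|g|^2t^{-2}\,dt&\le4\int_0^r|g'|^2\,dt&&\text{if }g(0)=0,\label{hardy}\\
\int_0^\infty|g|^2t^{\sigma-2}\,dt&\le\frac4{(\sigma-1)^2}\int_0^\infty|g'|^2t^\sigma\,dt&&\text{if }g(\infty)=0,\ \sigma>1.\label{hardy2}
\end{align}
Taking $\sigma=2$ and inserting a cutoff gives $\int_0^r|g|^2\le C\int_0^rt^2|g'|^2+C\int_{r/2}^r|g|^2$. Apply this on vertical lines to $G$ minus its mean over the upper half of $T(x,r)$, and use Poincar\'e's inequality on that half. We obtain
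\begin{equation}\label{poin}
o[G]\le Cm[t\nabla G],\qquad\text{and hence}\qquad o[A]\le Cm[\omega]\le C\kappa .
\end{equation}

Let $\dot W^{1,2}$ be the space of functions with gradient in $L^2(\R^n_+)$. Those with zero trace form the Hilbert space $\dot W^{1,2}_0$, in which $C_c^\infty(\R^n_+)$ is dense. By \eqref{hardy} the form
\[
\cE(u,w)=\int_{\R^n_+}A\nabla u\cdot\nabla w-(B\nabla u)\cdot w
\]
is bounded on $\dot W^{1,2}\times\dot W_0^{1,2}$, and its second term is at most $2\kappa\|\nabla u\|_2\|\nabla w\|_2$.

\begin{lemma}[G{\aa}rding inequality]\label{L:gard}
If $\kappa$ is small, then $\cE(w,w)\ge\frac\lambda2\|\nabla w\|_2^2$ for all $w\in\dot W_0^{1,2}$.
\end{lemma}

\begin{proof}
For strongly elliptic $A$ this is immediate. In general, choose $\chi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\chi(\cdot-j)^2=1$. For large $\ell$ consider the functions
\[
\zeta=\chi\Big(\frac{\log t}\ell-j\Big)\prod_{i=1}^{n-1}\chi\Big(\frac{x_i}{\ell e^{\ell(j+1)}}-k_i\Big),\qquad j\in\mathbb Z,\ k\in\mathbb Z^{n-1}.
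\]
They satisfy $\sum\zeta^2=1$ and $\sum|\nabla\zeta|^2\le C(\ell t)^{-2}$. By \eqref{H}, $A$ oscillates by at most $C_\ell\kappa$ on the support of each $\zeta$. Plancherel's theorem and \eqref{LH} therefore give
\[
\sum\int A\nabla(\zeta w)\cdot\nabla(\zeta w)\ge(\lambda-C_\ell\kappa)\sum\int|\nabla(\zeta w)|^2 .
\]
By \eqref{hardy} the two sums differ from $\int A\nabla w\cdot\nabla w$ and $\int|\nabla w|^2$ by at most $C\ell^{-1}\|\nabla w\|_2^2$. Take $\ell$ large and then $\kappa$ small.
\end{proof}

Caccioppoli's inequality follows in the usual way. Let $\zeta\in C^\infty(\R^n)$ be constant outside a compact set. Suppose that, in a neighbourhood of its support, $w$ has zero trace, $\nabla w,G\in L^2$ and $\cL w+\di G=0$. Then
\begin{equation}\label{cacc}
\|\nabla(\zeta w)\|_2\le C\|w\nabla\zeta\|_2+C\|\zeta G\|_2 .
\end{equation}
Indeed, $\cE(\zeta w,\zeta w)$ differs from $\cE(w,\zeta^2w)=-\int G\cdot\nabla(\zeta^2w)$ by no more than $C\|w\nabla\zeta\|_2(\|w\nabla\zeta\|_2+\|\nabla(\zeta w)\|_2)$.

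Lastly, we recall boundary regularity for a \emph{constant} tensor $A$ satisfying \eqref{LH} \cite{ADN}. If $z\in W^{1,2}(T(0,1))$ vanishes on $\Delta(0,1)$ and $\di(A\nabla z)=0$, then $z$ is smooth on the closure of $T(0,\frac12)$, and there
\begin{equation}\label{const}
|\nabla z|+|\nabla^2z|\le C_0\,m[\nabla z](0,1),\qquad C_0=C_0(\lambda,\Lambda,n,N).
\end{equation}

\section{The two boundary value problems}\label{S3}

Let $f=\Tr U$ with $U\in\dot W^{1,2}$. By Lemma~\ref{L:gard} and the Lax--Milgram lemma there is exactly one $u\in\dot W^{1,2}$ with $\cL u=0$ and $\Tr u=f$, and $\|\nabla u\|_2\le C\|\nabla U\|_2$. It is called the \emph{energy solution} with datum $f$. The map $\rho$ transfers this notion to $\Omega$. We adopt the definition of solvability used in \cite{D}.

\begin{definition}
The $L^p$ Dirichlet problem is solvable if \eqref{Dp} holds for all energy solutions with $f\in L^p$. The $L^p$ Regularity problem is solvable if \eqref{Rp} holds for all energy solutions whose datum has tangential gradient $\nabla_Tf\in L^p$.
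\end{definition}

\emph{It is enough to prove either estimate for $f\in C_c^\infty(\R^{n-1})$.} Given $u$ and $f$, let $c_R$ be the mean of $f$ on $\Delta(0,R)$, and let $\chi_R\in C_c^\infty(B_R(0))$ be a standard cutoff equal to $1$ on $B_{R/2}(0)$. Let $u_R$ be the energy solution with datum $f_R=\eta_{1/R}*\Tr(\chi_R(u-c_R))$. H\"older's and Poincar\'e's inequalities give
\[
\|f_R\|_p\le C\|f\|_p,\qquad\|\nabla f_R\|_p\le C\|\nabla f\|_p,\qquad\|\nabla u_R\|_2\le C\|\nabla u\|_2 .
\]
As $R\to\infty$ we have $f_R+c_R\to f$ in $L^2_{\rm loc}$. By uniqueness, $u_R+c_R\to u$ weakly in $W^{1,2}$ of every box. Since $|c_R|\le CR^{-(n-1)/p}\|f\|_p$, both estimates pass to the limit by lower semicontinuity and Fatou's lemma.

\section{Estimates for the square function of the excess}\label{S4}

The \emph{excess} of a function $w$ is its distance from the linear functions of $t$:
\[
e[w](x,r)=\min_{c\in\R^N}m[\nabla(w-tc)](x,r).
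\]
The minimum is attained at $c=(\partial_tw)_{x,r}$, and \eqref{sup} applies to $e[w]$.

\begin{lemma}\label{L:decay}
There are $\theta,\kappa_0\in(0,\frac12)$, depending on $\lambda,\Lambda,n,N$, with the following property. Let $\kappa\le\kappa_0$. Suppose that $w\in W^{1,2}(T(x,r))$ vanishes on $\Delta(x,r)$ and that $\di(A\nabla w+G)=0$ in $T(x,r)$. Put $D=m[\nabla w](x,r)+\kappa_0^{-1}m[G](x,r)$. Then
\begin{equation}\label{decay}
e[w](x,\theta r)\le\tfrac14D,\qquad m[\nabla w](x,\theta r)\le\tfrac12\theta^{-1/2}D .
\end{equation}
\end{lemma}

\begin{proof}
We may take $x=0$ and $r=D=1$. Let $z$ be as in \eqref{const} with $m[\nabla z](0,1)\le1$. Its tangential derivatives vanish at the origin, so $e[z](0,\theta)\le2C_0\theta$ and $m[\nabla z](0,\theta)\le C_0$. Fix $\theta$ so small that every such $z$ satisfies \eqref{decay} with strict inequalities.

If no $\kappa_0$ works, there are counterexamples $A_k,w_k,G_k$ with $\kappa_0=1/k$, and $G_k\to0$ in $L^2$. By \eqref{poin}, a subsequence of $A_k$ converges boundedly and a.e.\ in $T(0,1)$ to a constant tensor $A_\infty$ satisfying \eqref{LH}. We may also assume that $w_k\to z$ weakly in $W^{1,2}$ and strongly in $L^2$. Then $z$ vanishes on $\Delta(0,1)$, $m[\nabla z](0,1)\le1$ and $\di(A_\infty\nabla z)=0$. Moreover
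\[
\di\big(A_k\nabla(w_k-z)+G_k+(A_k-A_\infty)\nabla z\big)=0 .
\]
By \eqref{cacc} with $B=0$, $\nabla w_k\to\nabla z$ in $L^2(T(0,\frac12))$. So $w_k$ satisfies \eqref{decay} for large $k$, a contradiction.
\end{proof}

Both theorems will come from an estimate for functions $v$ such that
\begin{equation}\label{J}
v\in\dot W_0^{1,2},\qquad J=A\nabla v+bv+F,\qquad\di J=0 .
\end{equation}
Here $F\in L^2(\R^n_+;\R^{nN})$, and the linear maps $b(Y):\R^N\to\R^{nN}$ satisfy $t|b|\le\omega$. By \eqref{hardy}, $J\in L^2$. We write $J_0$ for the vertical component of $J$.

\begin{lemma}\label{L:S}
Assume \eqref{J} and put $\gamma=m[\omega]\,m[\nabla v]+o[F]$. If $\kappa$ is small, then for all $x$ and all $r,s>0$,
\begin{gather}
\cS_se[v](x)+\cS_so[J](x)\le C\cS_s\gamma(x),\label{Sbound}\\
m[\nabla v](x,r)\le C\big(|(J_0)_{x,r}|+e[v](x,r)+m[F](x,r)\big).\label{slope}
\end{gather}
\end{lemma}

\begin{proof}
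Unless indicated otherwise, all quantities are evaluated at a fixed $(x,r)$. Let $c=(\partial_tv)_{x,r}$ and $w=v-tc$, so that $m[\nabla w]=e[v]$ and $|c|\le m[\nabla v]$. Then $J=J^\circ+A\nabla w+G$, where $J^\circ=A_{x,r}\nabla(tc)+F_{x,r}$ is constant and
\[
G=(A-A_{x,r})\nabla(tc)+tbc+(F-F_{x,r})+bw .
\]
By \eqref{poin} and \eqref{hardy}, $m[G]\le C\gamma+2\kappa e[v]$. In particular
\begin{equation}\label{oscJ}
o[J]\le m[J-J^\circ]\le C(e[v]+\gamma).
\end{equation}
Since $\di(A\nabla w+G)=0$, Lemma~\ref{L:decay} gives, for $2\kappa\le\kappa_0$,
\[
e[v](x,\theta r)\le\tfrac12e[v](x,r)+C\gamma(x,r).
\]
Taking norms in $L^2((s,\infty),dr/r)$ we get $\cS_se[v]\le\cS_{\theta s}e[v]\le\frac12\cS_se[v]+C\cS_s\gamma$. The left side is finite, because $e[v]\le Cr^{-n/2}\|\nabla v\|_2$. Together with \eqref{oscJ} this proves \eqref{Sbound}.

The vertical component of $J^\circ$ is $(A_{00})_{x,r}c+(F_0)_{x,r}$, and $|(A_{00})_{x,r}c|\ge\lambda|c|$ by \eqref{LH}. Hence \eqref{oscJ} gives
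\[
m[\nabla v]\le|c|+e[v]\le C\big(|(J_0)_{x,r}|+m[F]+e[v]+\gamma\big).
\]
As $\gamma\le\kappa\,m[\nabla v]+m[F]$, \eqref{slope} follows for small $\kappa$.
\end{proof}

The Carleson condition makes the first part of $\gamma$ small.

\begin{lemma}\label{L:carl}
For $2\le q<\infty$, $s\ge0$ and any $G$,
\[
\big\|\cS_s\big(m[\omega]\,m[G]\big)\big\|_q\le C\kappa\|\cN_sG\|_q .
\]
\end{lemma}

\begin{proof}
Let $S=\cS_s(m[\omega]m[G])$, $H=\cN_sG$ and $H_*(t,y)=\inf_{\Delta(y,t)}H$. If $(t,y)\in T(x,r)$ and $z\in\Delta(y,t)$, then $T(x,r)\subset T(z,3r)$. So for $r\ge s$ we have $m[G](x,r)\le CH_*$ on $T(x,r)$, and therefore $m[\omega]m[G]\le Cm[\omega H_*]$. By \eqref{fub}, for every $g\ge0$,
\begin{equation}\label{dual}
\int S^2g\,dx\le C\int_{\R^n_+}H_*^2\,Pg\;\omega^2\,\frac{dY}t,\qquad
Pg(t,y)=\int\frac{t\,g(x)\,dx}{(t+|x-y|)^n}.
\end{equation}
Since $Pg(t,y)\le C\inf_{\Delta(y,t)}Mg$, \eqref{carl} bounds the right side by $C\kappa^2\int H^2Mg$. Take the supremum over $g$ in the unit ball of $L^{(q/2)'}$.
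\end{proof}

\section{Bounds for the maximal function and the conormal derivative}\label{S5}

A divergence-free field $J\in L^2(\R^n_+)$ has a normal trace $h$, which is the distribution defined by
\begin{equation}\label{h}
\langle h,\Tr\Phi\rangle=-\int_{\R^n_+}J\cdot\nabla\Phi,\qquad\Phi\in\dot W^{1,2}.
\end{equation}
We put $h_s=\eta_s*h$. The next lemma does not involve the coefficients.

\begin{lemma}\label{L:flux}
For $1<q<\infty$ and $s>0$,
\[
\|h_s\|_q+\Big\|\sup_{r\ge s}|(J_0)_{\cdot,r}|\Big\|_q\le C\|\cS_so[J]\|_q .
\]
\end{lemma}

\begin{proof}
We treat the $N$ components separately. Let $\varphi\in C_c^\infty(\Delta(x,r))$ and take $\Phi=(1-t/r)_+\varphi$ in \eqref{h}. The constant field $J_{x,r}$ contributes $(J_0)_{x,r}\int\varphi$, and so
\begin{equation}\label{test}
\Big|\langle h,\varphi\rangle-(J_0)_{x,r}\int\varphi\Big|\le Cr^n\|\nabla\varphi\|_\infty\,o[J](x,r).
\end{equation}
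In particular $|h_s|\le Cm[J](\cdot,s)\in L^2$. For $r\ge s$, apply \eqref{test} to translates of $\psi_r*\eta_s$ and $\eta_r*\eta_s$. This gives
\[
|\psi_r*h_s(x)|+|\eta_r*h_s(x)-(J_0)_{x,r}|\le Co[J](x,r).
\]
For $r<s$ we have $\|\nabla(\psi_r*\eta_s)\|_\infty\le Crs^{-n-1}$, since $\int\psi=0$. So \eqref{test} at scale $s$ gives $|\psi_r*h_s(x)|\le C(r/s)\,o[J](x,s)$. By \eqref{sup} we conclude that
\[
\int_0^\infty|\psi_r*h_s|^2\,\frac{dr}r\le C(\cS_so[J])^2,\qquad
\sup_{r\ge s}|(J_0)_{\cdot,r}|\le CMh_s+C\cS_so[J].
\]
Now use \eqref{LP} and the maximal theorem.
\end{proof}

Combining the last three lemmas gives the main estimate.

\begin{proposition}\label{P}
Assume \eqref{J} and let $2\le q<\infty$. If $\kappa$ is small in terms of $\lambda,\Lambda,n,N,q$, then, uniformly in $s>0$,
\begin{equation}\label{main}
\|\cN_s(\nabla v)\|_q+\|h_s\|_q\le C\|\cN F\|_q+C\|\cS o[F]\|_q .
\end{equation}
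\end{proposition}

\begin{proof}
We use first \eqref{slope}, \eqref{sup} and Lemma~\ref{L:flux}, and then \eqref{Sbound} and Lemma~\ref{L:carl}:
\begin{align*}
\|\cN_s(\nabla v)\|_q+\|h_s\|_q
&\le C\big(\|\cS_so[J]\|_q+\|\cS_se[v]\|_q+\|\cN F\|_q\big)\\
&\le C\big(\kappa\|\cN_s(\nabla v)\|_q+\|\cS o[F]\|_q+\|\cN F\|_q\big).
\end{align*}
Since $s>0$, the norm $\|\cN_s(\nabla v)\|_q$ is finite by \eqref{mink}, and that term can be absorbed.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S6}

Let $q>2$ be the exponent conjugate to $p_0$, and let $\sigma\in(1,n)$ be as in \eqref{mink}. Let $u$ be the energy solution with datum $f\in C_c^\infty$.

\smallskip
\noindent\emph{Step 1: duality.} Given $F\in L^2$, the Lax--Milgram lemma provides $v\in\dot W_0^{1,2}$ with $\cE(\Phi,v)=-\int F\cdot\nabla\Phi$ for all $\Phi\in\dot W^{1,2}_0$. This says that $J=A^T\nabla v-B^Tv+F$ is divergence free, so Proposition~\ref{P} applies. Because $\cE(u,v)=0$,
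\[
\int F\cdot\nabla u=\int J\cdot\nabla u=-\langle h,f\rangle=-\lim_{s\to0}\int h_s\cdot f .
\]
By \eqref{main} and \eqref{mink}, this is at most $C\|f\|_{p_0}(\int|F|^2t^{-\sigma})^{1/2}$. Taking $F=t^\sigma\mathbf 1_{\{t<k\}}\nabla u$ and letting $k\to\infty$, we get
\[
\int_{\R^n_+}|\nabla u|^2t^\sigma\le C\|f\|_{p_0}^2 .
\]
Since $\sigma>1$, it follows that $u(t,\cdot)=f+\int_0^t\partial_tu$ converges in $L^2(\R^{n-1})$ as $t\to\infty$. The limit has zero gradient, because $\nabla u\in L^2(\R^n_+)$, and so it vanishes. Thus \eqref{hardy2} gives $\int|u|^2t^{\sigma-2}\le C\|f\|_{p_0}^2$. Now $n+\sigma-2=2(n-1)/p_0$, and $(t/R)^{2n-2}\le(t/R)^{\sigma-2}$ for $t<R$. Hence for all $x$ and $R$,
\begin{equation}\label{crude}
m\big[(t/R)^{n-1}u\big](x,R)\le CR^{-(n-1)/p_0}\|f\|_{p_0}.
\end{equation}

\smallskip
\noindent\emph{Step 2: decay.} We claim that if $f=0$ on $\Delta(x,R)$ and $r\le R/2$, then
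\begin{equation}\label{far}
m[u](x,r)\le C(r/R)^{1/2}R^{-(n-1)/p_0}\|f\|_{p_0}.
\end{equation}
Let $0\le\zeta\le1$ be a smooth cutoff supported in $(-R,R)\times\Delta(x,R)$, with $\zeta=1$ on $T(x,R/2)$ and $|\nabla\zeta|\le C/R$. By \eqref{cacc}, $\|\nabla(\zeta^nu)\|_2\le C\|R^{-1}\zeta^{n-1}u\|_2$. For any $\tau>0$, comparing $\zeta$ with $t/(\tau R)$ shows that
\[
R^{-1}\zeta^{n-1}\le\tau\,\zeta^n/t+R^{-1}\big(t/(\tau R)\big)^{n-1}.
\]
For small $\tau$ the contribution of the first term is absorbed using \eqref{hardy}. Therefore
\begin{equation}\label{rev}
m[\nabla u](x,R/2)\le CR^{-1}m\big[(t/R)^{n-1}u\big](x,R).
\end{equation}
On each box $T(x,r)$, \eqref{hardy} and the Riesz representation theorem allow us to write $B\nabla u=\di G$ with $m[G](x,r)\le2\kappa\,m[\nabla u](x,r)$. As $2\kappa\le\kappa_0$, the second inequality of \eqref{decay} gives $m[\nabla u](x,\theta r)\le\theta^{-1/2}m[\nabla u](x,r)$ for $r\le R/2$. Iterating, we find
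\[
m[u](x,r)\le2r\,m[\nabla u](x,r)\le C(rR)^{1/2}m[\nabla u](x,R/2).
\]
With \eqref{rev} and \eqref{crude} this proves \eqref{far}.

\smallskip
\noindent\emph{Step 3: summation.} Fix $x$ and $r$. By a smooth partition of unity, write $f$ as a finite sum $\sum_{k\ge0}f_k$, where $|f_k|\le|f|\mathbf 1_{\Delta(x,2^{k+2}r)}$, and $f_k=0$ on $\Delta(x,2^kr)$ for $k\ge1$. Apply \eqref{crude} with $R=r$ to the solution with datum $f_0$, and \eqref{far} with $R=2^kr$ to the others. This gives
\[
m\big[(t/r)^{n-1}u\big](x,r)\le C\sum_{k\ge0}2^{-k/2}\big(M|f|^{p_0}(x)\big)^{1/p_0}.
\]
In view of \eqref{whit}, we have shown the pointwise bound
\[
\tilde N_au\le C\big(M|f|^{p_0}\big)^{1/p_0}.
\]
The maximal theorem gives \eqref{Dp} for all $p_0<p\le\infty$.\qed

\section{Proof of Theorem \ref{T2}}\label{S7}

Let $B=0$, let $u$ be the energy solution with datum $f\in C_c^\infty$, and let $U$ be the Poisson extension of $f$. Then $V=\nabla U$ is the Poisson extension of a function $g$ made up of $\nabla f$ and its Riesz transforms, so $\|g\|_p\le C\|\nabla f\|_p$. Stein's theorem on the $g^*_\lambda$ function \cite[Chapter IV, \S2]{St1}, with parameter $n/(n-1)$, states that
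\[
\Big\|\Big(\int_{\R^n_+}\frac{t^2|\nabla V(Y)|^2\,dY}{(t+|\cdot-y|)^n}\Big)^{1/2}\Big\|_p\le C\|g\|_p,\qquad2-\frac2n<p<\infty .
\]
Also $|V_{x,r}|\le CMg(x)$. For these $p$, \eqref{poin}, \eqref{fub} and \eqref{sup} therefore give
\begin{equation}\label{ext}
\|\cS o[V]\|_p+\|\cN V\|_p\le C\|\nabla f\|_p .
\end{equation}

The function $v=u-U$ satisfies \eqref{J} with $b=0$ and $F=AV$. We have $m[F]\le Cm[V]$. From $F-A_{x,r}V_{x,r}=A(V-V_{x,r})+(A-A_{x,r})V_{x,r}$ we also get
\[
o[F]\le Co[V]+Cm[\omega]\,m[V].
\]
For $2\le p\le p_1$, Proposition~\ref{P}, Lemma~\ref{L:carl} and \eqref{ext} now yield $\|\cN_s(\nabla u)\|_p\le C\|\nabla f\|_p$. Letting $s\to0$ and recalling \eqref{whit}, we obtain \eqref{Rp}.

The restriction $p\ge2$ was used in two places only: in Lemma~\ref{L:carl}, and to know that $\cN_s(\nabla v)\in L^p$. We extend both to $2-\varepsilon<p<2$.

First let $2-\frac1{n-1}<p<2$. In the notation of Lemma~\ref{L:carl} we may assume that $0<\|H\|_p<\infty$. Use \eqref{dual} with the weight $(MH)^{p-2}$. Since
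\[
H_*(t,y)\le C\big(1+|x-y|/t\big)^{n-1}MH(x)\qquad\text{and}\qquad(n-1)(2-p)<1,
\]
we have $H_*^2\,P\big((MH)^{p-2}\big)\le CH_*^p$. By \eqref{carl}, $\int S^2(MH)^{p-2}\le C\kappa^2\int H^p$. H\"older's inequality then gives the required bound
\[
\int S^p\le\Big(\int S^2(MH)^{p-2}\Big)^{p/2}\Big(\int(MH)^p\Big)^{1-p/2}\le C\kappa^p\int H^p .
\]

For the finiteness we use Widman's hole-filling argument \cite{W}. Let $I(R)=\int_{|Y|>R}|\nabla u|^2$, with $R$ so large that $f$ is supported in $\Delta(0,R)$. Apply \eqref{cacc} with $\zeta=0$ on $B_R(0)$ and $\zeta=1$ outside $B_{2R}(0)$, and then Poincar\'e's inequality in the half-annulus. This gives $I(2R)\le C(I(R)-I(2R))$. Hence $I(R)=O(R^{-\tau})$ for some $\tau=\tau(\lambda,\Lambda,n,N)\in(0,1)$. For fixed $s>0$, \eqref{sup} and \eqref{fub} give
\[
\int_{|x|>2R}\cN_s(\nabla u)^2\,dx\le Cs^{-1}I(R)+CR^{-1}\|\nabla u\|_2^2=O(R^{-\tau}).
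\]
The function $\cN_s(\nabla u)$ is bounded. By H\"older's inequality on dyadic annuli it therefore belongs to $L^p$ when $\frac{2(n-1)}{n-1+\tau}<p<2$. By \eqref{ext}, so does $\cN_s(\nabla v)$.\qed

\begin{remark}\label{R:ex}
Conditions on a rewritten form of $\di(\tilde A\nabla\cdot)$ alone do not imply \eqref{Rp}. Take $N=1$ and $\tilde A=k(t)I$, where $k(t)=(\log(e+1/t))^{-\tau}$ and $\tau>0$ is small. The equation can be rewritten as $\Delta u+(k'/k)\partial_tu=0$, which satisfies \eqref{struct} and has $\|\mu\|_{\mathcal C}\le C\tau^2$. Let $u$ be its energy solution with datum $0\ne f\in C_c^\infty$. If $\tilde N_a(\nabla u)\in L^2$, then $\int_{s<t<2s}(|u|^2+|\nabla u|^2)=O(s)$ as $s\to0$. Test $\di(k\nabla u)=0$ with $\zeta(t/s)u$, where $\zeta=0$ on $(0,1)$ and $\zeta=1$ on $(2,\infty)$. This gives $\int_{t>2s}k|\nabla u|^2=O(k(2s))\to0$. So $u$ is constant, which is impossible.
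\end{remark}

\section{Proof of Corollary \ref{C}}\label{S8}

The operator \eqref{lame} has the form \eqref{op} with $B=0$ and
\[
A_{ij}^{\alpha\beta}=\boldsymbol\mu\,\delta_{ij}\delta_{\alpha\beta}+\boldsymbol\lambda\,\delta_{i\alpha}\delta_{j\beta}+\boldsymbol\mu\,\delta_{i\beta}\delta_{j\alpha}.
\]
The left side of \eqref{LH} equals $\boldsymbol\mu|\xi|^2|c|^2+(\boldsymbol\lambda+\boldsymbol\mu)(\xi\cdot c)^2$, which is at least $\mu_0|\xi|^2|c|^2$. Also $\osc A\le C(\osc\boldsymbol\lambda+\osc\boldsymbol\mu)$. Hence Theorems~\ref{T1} and~\ref{T2} apply.\qed

\end{document}
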